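# Exact Shortest Paths from Approximate Ones by Splitting and Clamping

Claude

*Autonomous unpublished manuscript*

## Abstract

Rozhoň ⓡ Haeupler ⓡ Martinsson ⓡ Grunau ⓡ Zuzic showed that exact shortest paths in directed graphs can be computed in $m\log^{O(1)}n$ work and $n^{1/2+o(1)}$ depth. The core of their proof is a black-box procedure that makes approximate distances *smooth*, so that they nearly obey the triangle inequality.

We give a simpler procedure. It splits the nodes at one threshold, recurses once, and clamps the two halves of the answer to a common value. The analysis is a single induction that checks one edge at a time.

A second, independent argument produces estimates that are both smooth and *tree-like*. It uses $O(\log n)$ calls to an ordinary approximate oracle, where the original combination of two reductions uses $O(\log^3 n)$.

## 1 Introduction

This paper gives a short proof of the following theorem of [RHMGZ23], which Cao and Fineman [CF23] obtained independently.

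**Theorem 1.1.** *Let $G$ be a directed or undirected graph with $n$ nodes, $m$ edges, nonnegative polynomially bounded integer lengths, and a source $s$. A randomized parallel algorithm finds, with high probability, the exact distances from $s$ and a shortest path tree in $m\log^{O(1)}n$ work and $n^{1/2+o(1)}$ depth.*

Like [RHMGZ23], we reduce the problem to the approximation algorithm of Cao, Fineman and Russell [CFR20]. The whole reduction is proved here. We also reprove the undirected companion theorem of [RHMGZ23].

**Theorem 1.2.** *If $G$ is as above and undirected, and $\varepsilon\in(0,1]$, a deterministic parallel algorithm finds lengths $\ell'$ with $\ell\le\ell'\le(1+\varepsilon)\ell$, together with exact distances from $s$ and a shortest path tree for $\ell'$. It uses $m(\log n/\varepsilon)^{O(1)}$ work and $(\log n/\varepsilon)^{O(1)}$ depth.*

### Organization

The rest of the introduction states our reductions, and Section 2 relates them to earlier work. Section 3 fixes notation and recalls boosting. Section 4 contains the new smoothing algorithm, and Section 5 treats tree-likeness. Appendix A plugs in the known approximation algorithms. Theorem 1.1 needs only Sections 3, 4.2 and A.1.

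### 1.1 Stronger Notions of Distance Approximations

A $(1+\varepsilon)$-approximate distance can jump by a large amount across a short edge, because its error is proportional to the distance from $s$. It can also have local minima away from $s$. The following notions from [RHMGZ23] exclude these two defects.

**Definition 1.3.** A function $\tilde d:V\to\mathbb R_{\ge0}$ with $\tilde d(s)=0$ is

- *$\alpha$-smooth* if $\tilde d(v)-\tilde d(u)\le\alpha\,\ell(u,v)$ for every edge $(u,v)$, or equivalently $\tilde d(v)-\tilde d(u)\le\alpha\, d_G(u,v)$ for all $u,v$;
- *tree-like* if every $v\ne s$ has an incoming edge $(u,v)$ with $\tilde d(v)-\tilde d(u)\ge\ell(u,v)$.

An $\alpha$-smooth function is *smoothly $\alpha$-approximate* if $\tilde d\ge d_G(s,\cdot)$. It is *strongly $\alpha$-approximate* if it is tree-like.

### 1.2 Our Results

In both theorems below, $\varepsilon\in(0,1]$, and $t\ge1$ is an integer such that every node is within distance $2^t$ of $s$. For polynomially bounded lengths we can take $t=O(\log n)$. Both theorems apply to directed and undirected graphs. If $G$ is undirected, then so is every oracle query.

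**Theorem 1.4 (Smoothness).** *Suppose that the lengths are all nonnegative integers, or all reals of value at least $1$. A smoothly $(1+\varepsilon)$-approximate estimate can be computed with $t+1$ calls to a $(1+\frac{\varepsilon}{16t})$-approximate distance oracle.*

This is all that exact distances require. The smoothing theorem of [RHMGZ23] has one further clause: its output is tree-like if the oracle's answers are. We obtain that conclusion without the assumption.

**Theorem 1.5 (Smoothness and tree-likeness).** *Suppose that the lengths are reals of value at least $1$. A strongly $(1+\varepsilon)$-approximate estimate can be computed with $3t+4$ calls to a $(1+\frac{\varepsilon}{200(t+1)})$-approximate distance oracle.*

## 2 Related Work

**Exact from approximate distances.** Klein and Subramanian [KS97] showed how to boost estimates that obey the triangle inequality to exact distances. Cao and Fineman [CF23] reduce exact distances to directed hopsets, while [RHMGZ23] reduces them to any sufficiently accurate oracle. The latter reduction is the one used in recent work [ABGS26, Sen26], and [HLMT26] works out parallel and streaming versions of it.

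**What is simpler.** The proof in [RHMGZ23] maintains a two-parameter relaxation of smoothness over all pairs of nodes. At each scale it slows down the edges and queries two shifted level graphs. It shows that every violating path is short and hence survives in one of the two graphs. It then compares the result, from both sides, with an ideal relaxation from all nodes. Further perturbation and rounding are needed to combine this with boosting.

Our proof of Theorem 1.4 has no relaxed smoothness, no slowdown, no overlapping levels and no analysis of violating paths. Every recursive call returns an exactly feasible potential. Zero lengths are allowed and integer inputs give integer queries, so boosting applies directly.

**Ideas we borrow.** Deleting edges between levels and attaching a virtual source is the level-graph device of [RHMGZ23]. Splitting at half the radius and recursing appears in their tree construction, where the split needs a separate ball-cutting routine. Absorbing oracle errors in geometrically shrinking margins is reminiscent of blurry ball growing [BEL20]. What we add in Section 4 is the clamp, which makes a plain threshold sufficient.

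Section 5 keeps the outer scheme of [RHMGZ23], in which queries on overlapping windows halve an additive error at a small multiplicative cost. Its nested sets are modelled on the dyadic proof of Urysohn's lemma. The new ingredient is a convex function with two slopes, which yields smoothness and tree-likeness together. This removes the need for ball cutting and for a separate tree construction. We do not treat the all-pairs variant in the appendix of [RHMGZ23].

## 3 Preliminaries and Notation

We write $x^+=\max(x,0)$ and regard an undirected edge as two opposite directed edges. Inequalities between functions are pointwise. A *potential* of $G$ is any $f:V\to\mathbb R$ with $f(v)-f(u)\le\ell(u,v)$ for every edge $(u,v)$.

Given *offsets* $h:V\to\mathbb R_{\ge0}$, let
$$d_{G,h}(v)=\min_{u\in V}\bigl(h(u)+d_G(u,v)\bigr).$$
This is a potential, and it is at most $h$. It is the **largest potential below $h$**, because any potential $g\le h$ satisfies $g(v)\le g(u)+d_G(u,v)\le h(u)+d_G(u,v)$.

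It is also the distance from a new source joined to each $u$ by an edge of length $h(u)$, whether these edges are directed or not. So one call to a $(1+\eta)$-approximate oracle gives a function $\mathcal O(G,h)$ with
$$d_{G,h}\le\mathcal O(G,h)\le(1+\eta)\,d_{G,h}.$$
When all lengths and offsets are integers, we round the answer down. This preserves both inequalities.

### 3.1 Boosting for Directed SSSP

**Lemma 3.1** (after [KS97]). *Let $G$ be a directed graph with nonnegative integer lengths in which all distances from $s$ are at most $2^t$. These distances can be found by computing $t+1$ smoothly $2$-approximate estimates. Each is computed on $G$ with nonnegative integer lengths at most $\ell+2^t$, under which all distances from $s$ are at most $2^t$.*

*Proof.* Let $d=d_G(s,\cdot)$, let $\tilde d$ be such an estimate, and put $p=\lceil\tilde d/2\rceil$. Since $\tilde d/2$ is a potential and the lengths are integers, $p$ is a potential. Also $p(s)=0$ and $p\ge d/2$.

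Replace each length by the nonnegative integer $\ell(u,v)+p(u)-p(v)$. By telescoping, the new distances from $s$ are $d-p\le d/2$. After $t+1$ such rounds the distances are integers below $1$, hence zero. So $d$ is the sum of the functions $p$. Every partial sum lies between $0$ and $d$, which gives the bound on the lengths. ∎

## 4 The Smoothing Algorithm

### 4.1 Intuition Behind the Algorithm

Suppose the offsets lie in $[0,2T]$ and we want a potential close to $d_{G,h}$. Query the oracle, and call a node *near* if its answer is at most $T$ and *far* otherwise. Delete the edges between the two classes and subtract $T$ from the far answers. The answers now serve as offsets in $[0,T]$, so one recursive call handles both classes.

It remains to respect the deleted edges. Adding $T$ back to the far values would not do this, since a very short edge may join two nodes whose values were computed independently. Instead we choose a value $\tau$ slightly below $T$. We cap the near values at $\tau$ and let the far values start from $\tau$, after removing a margin equal to the oracle's error. Every node that the oracle could have put on either side then receives exactly the value $\tau$.

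### 4.2 The Formal Analysis

Let $c_i=1-8\eta i$.

> **Algorithm 1:** $\mathrm{Split}(G,h,i)$, for offsets $h:V\to[0,2^i]$
>
> 1. Let $a=\min(h,\mathcal O(G,h))$. If $i=0$, return $a$.
> 2. Let $T=2^{i-1}$. Call $v$ *near* if $a(v)\le T$ and *far* otherwise. Let $G'$ be $G$ without the edges between the two classes.
> 3. Let $h'=a$ on near nodes and $h'=a-T$ on far nodes. Compute $f'=\mathrm{Split}(G',h',i-1)$.
> 4. With $\delta=2\eta T$ and $\tau=c_{i-1}(T-\delta)$, return
> $$f=\begin{cases}\min(f',\tau)&\text{on near nodes,}\\ \tau+(f'-\delta)^+&\text{on far nodes.}\end{cases}$$

**Proposition 4.1.** *Suppose that all lengths and offsets are nonnegative integers, or that all lengths are at least $1$. If $c_i\ge0$, then $\mathrm{Split}(G,h,i)$ returns a potential $f$ of $G$ with $c_i\,d_{G,h}\le f\le h$.*

*Proof.* Write $d=d_{G,h}$. We use induction on $i$. Either assumption on the input passes to the recursive call.

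If $i=0$, then $h\le1$, so under either assumption each node has $d(v)=0$ or $d(v)=h(v)$. Hence $a=d$, as required.

Now let $i\ge1$ and $c=c_{i-1}\in[0,1]$. As $d\le h\le2T$, we have $d\le a\le d+\delta$. Therefore
$$d\le T\ \text{ on near nodes},\qquad d\ge T-\delta\ \text{ on far nodes}.\tag{1}$$
The function equal to $d$ on near nodes and to $d-T$ on far nodes is a potential of $G'$ below $h'$, so it is at most $d_{G',h'}$. The induction hypothesis thus gives
$$cd\le f'\le a\ \text{ on near nodes},\qquad c(d-T)\le f'\le d+\delta-T\ \text{ on far nodes}.\tag{2}$$
Substituting into Step 4, we get
$$c\min(d,T-\delta)\le f\le\tau\ \text{ on near nodes},\qquad \tau\le f\le\tau+(d-T)^+\ \text{ on far nodes}.\tag{3}$$

*$f$ is a potential.* Within each class, $f$ is a nondecreasing $1$-Lipschitz function of the potential $f'$, so the edges of $G'$ are satisfied. Along an edge from a far node to a near node, $f$ does not increase. For an edge from a near node $u$ to a far node $v$, (3) gives
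$$f(v)-f(u)\le\bigl(T-\delta-d(u)\bigr)^++\bigl(d(v)-T\bigr)^+.$$
The two terms are the lengths of the non-overlapping intervals $[d(u),T-\delta]$ and $[T,d(v)]$. By (1), each interval is empty or contained in $[d(u),d(v)]$. So the sum is at most $(d(v)-d(u))^+\le\ell(u,v)$.

*Upper bound.* On near nodes, $f\le f'\le a\le h$. On far nodes, (3) and (1) give $f\le T-\delta+(d-T)^+\le d\le h$.

*Lower bound.* On near nodes, $T-\delta\ge(1-2\eta)d$, so (3) gives $f\ge(c-2\eta)d\ge c_id$. On far nodes, $d\ge T-\delta\ge T/2$ because $\eta\le1/8$, so $\delta\le4\eta d$. By (2),
$$f\ge\tau+c(d-T)-\delta\ge cd-2\delta\ge c_id.\qquad∎$$

*Proof of Theorem 1.4.* Put $h(s)=0$ and $h=2^t$ elsewhere, so that $d_{G,h}=d_G(s,\cdot)$. For $\eta=\varepsilon/(16t)$ we have $c_t=1-\varepsilon/2\ge1/(1+\varepsilon)$. The call $\mathrm{Split}(G,h,t)$ makes $t+1$ queries and returns a potential $f$ with $f(s)=0$ and $f\ge c_t\,d_G(s,\cdot)$. Output $f/c_t$. Step 2 deletes edges in both directions, so undirected inputs give undirected queries. ∎

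## 5 Adding Tree-Likeness

This section proves Theorem 1.5. It does not use Section 4.

### 5.1 Intuition Behind the Algorithm

Clamping creates flat regions, which are not tree-like. To avoid them, think of a strong estimate as the arrival time of a wave that leaves $s$ at roughly unit speed. Approximate arrival times give snapshots $S_0\subseteq S_1\subseteq\cdots$ of the wave at times $0,w,2w,\dots$

Start a new wave from each $S_j$ at time $jw$. It first moves slightly fast, so that it covers $S_{j+1}$ by the time the next wave starts. It then moves slightly slowly, so that later waves take over. The fast phase makes the earliest arrival time tree-like. The slow phase ensures that only distances of order $w$ matter, and the oracle finds those with error $O(\eta w)$. We can then repeat with snapshots twice as frequent.

### 5.2 The Formal Analysis

**Definition 5.1.** A function $F$ has *distortion* $\gamma\in[0,1)$ if

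- $F(s)=0$;
- $F(v)-F(u)\le(1+\gamma)\ell(u,v)$ on every edge;
- every $v\ne s$ has a *parent edge* $(u,v)$ with $F(v)-F(u)\ge(1-\gamma)\ell(u,v)$.

When lengths are positive, following parent edges backwards decreases $F$ and must end at $s$. In particular $F\ge0$.

**Lemma 5.2.** *Let the lengths be positive integers, let $\delta\ge1$, and suppose $\gamma'=\gamma+24\eta\le1/3$. Assume we know a function $f$ with $F\le f\le F+\delta$ for some unknown $F$ of distortion $\gamma$. With three oracle calls we can compute $f'$ such that $f'(s)=0$ and $F'\le f'\le F'+\delta/2$ for some $F'$ of distortion $\gamma'$.*

*Proof.* Put
$$w=\frac{\delta}{6\eta},\qquad r=\Bigl\lfloor\frac{w-\delta}{1+\gamma}\Bigr\rfloor,\qquad R=\Bigl\lceil\frac{w+\delta}{1-\gamma}\Bigr\rceil.$$
Since $\delta\ge1$, we have $r\ge\frac{w-3\delta}{1+\gamma}>0$ and $R\le\frac{w+2\delta}{1-\gamma}$. Hence
$$1-\gamma'\le\frac{1-\gamma}{1+12\eta}\le\frac wR\le\frac wr\le\frac{1+\gamma}{1-18\eta}\le1+\gamma'.\tag{4}$$
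In particular, $R\le2r$.

**Step 1: The snapshots.** Let $X$ be obtained from $G$ by subdividing each directed edge into directed unit edges. The algorithm never builds $X$. Extend both $g=f$ and $g=F$ to the $p$-th interior node of an edge $(u,v)$ of length $\ell$ by the value
$$\max\Bigl(g(u)+(1-\gamma)p,\ \bigl(1-\tfrac p\ell\bigr)g(u)+\tfrac p\ell\, g(v)\Bigr).$$
This rule is monotone in $g$ and commutes with adding constants, so $F\le f\le F+\delta$ on $X$. Along an edge, $F$ grows at a constant rate in $[1-\gamma,1+\gamma]$, except that the last increment may be smaller if the edge is not a parent edge. So $F$ has distortion $\gamma$ on $X$.

Let $S_0=\{s\}$ and $S_j=\{x\in X:f(x)\le jw\}$ for $j\ge1$. Write $B(S,z)=\{x:d_X(S,x)\le z\}$. We claim that
$$B(S_j,r)\subseteq S_{j+1}\subseteq B(S_j,R).\tag{5}$$
On $B(S_j,r)$ we have $f\le jw+(1+\gamma)r+\delta\le(j+1)w$, which is the first inclusion. For the second, follow $R$ parent edges back from a node of $S_{j+1}$. Either we meet $s\in S_j$, or we end at a node with $F\le(j+1)w-(1-\gamma)R\le jw-\delta$. Such a node lies in $S_j$ if $j\ge1$, and cannot exist if $j=0$.

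**Step 2: The function $F'$.** Let $\varphi$ be the continuous function with $\varphi(0)=0$, slope $w/R$ on $[0,R]$, and slope $w/r$ afterwards. Define
$$F_j(x)=jw+\varphi\bigl(d_X(S_j,x)\bigr),\qquad F'=\min_{j\ge0}F_j.$$
Then $F'(s)=0$. Each $F_j$ grows by at most $w/r$ along a unit edge, and hence so does $F'$.

For $y\ne s$, take the *smallest* $j$ with $F_j(y)=F'(y)$. Then $y\notin S_j$, since otherwise $j\ge1$ and (5) gives $F_{j-1}(y)\le(j-1)w+\varphi(R)=F_j(y)$. The predecessor $x$ of $y$ on a shortest path from $S_j$ therefore satisfies $F'(x)\le F_j(x)\le F'(y)-w/R$.

By (4), $F'$ has distortion $\gamma'$ on $X$. Interior nodes have only one incoming edge, so summing along subdivided edges shows the same on $G$.

**Step 3: Computing $F'$ approximately.** For $v\in V$ let $k(v)=\min\{j:v\in S_j\}$, and put $W_j=V\cap(S_{j+3}\setminus S_j)$. For $v\in W_j$, consider the nodes of $S_j$ that lie on edges entering $v$, tails included. Let $h_j(v)$ be the minimum of $3R$ and their distances to $v$ along those edges. By (5), $h_j(v)\ge d_X(S_j,v)$. Since $f$ is linear on each edge apart from its head, these offsets take $O(1)$ operations per edge to compute.

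Let $a_j=\mathcal O(G[W_j],h_j)$. The sets $W_j$ with the same index modulo $3$ are disjoint, so three calls on disjoint unions give all the $a_j$. Set
$$f'(v)=\min\Bigl(k(v)\,w,\ \min_{j:\,v\in W_j}\bigl(jw+\varphi(a_j(v))\bigr)\Bigr).$$
Clearly $f'(s)=0$. Also $f'\ge F'$, because $k(v)w=F_{k(v)}(v)$ and $a_j\ge d_X(S_j,\cdot)$.

For the upper bound, take the *largest* $j$ with $F_j(v)=F'(v)$, and let $z=d_X(S_j,v)$. If $z\ge R+r$, then (5) gives $F_{j+1}(v)\le(j+1)w+\varphi(z-r)=F_j(v)$, a contradiction. So $z<R+r\le3r$.

If $z=0$, then $f'(v)\le k(v)w\le jw=F'(v)$. Otherwise, by (5), a shortest path from $S_j$ to $v$ lies in $S_{j+3}\setminus S_j$ after its first node. It reaches its first node of $W_j$ along a single edge of $G$ and then stays in $G[W_j]$. Hence $a_j(v)\le(1+\eta)z$, and
$$f'(v)\le F_j(v)+\frac wr\,\eta z\le F'(v)+3\eta w=F'(v)+\frac\delta2.\qquad∎$$

*Proof of Theorem 1.5.* Let $\eta=\frac{\varepsilon}{200(t+1)}$ and work with the integer lengths $\ell^*=\lceil\ell/\eta\rceil$. They satisfy $1\le\ell\le\eta\ell^*\le(1+\eta)\ell$.

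The exact $\ell^*$-distances from $s$ have distortion $0$, and one oracle call finds them with additive error at most $(1+\eta)2^t\le2^{t+1}$. Apply Lemma 5.2 with $\delta=2^{t+1},2^t,\dots,2$. After $3t+4$ calls in total, we have $f(s)=0$ and $F\le f\le F+1$ for some $F$ of distortion $24\eta(t+1)$.

Every edge has $\eta\ell^*\ge1$, so $f$ itself has distortion $24\eta(t+1)+\eta\le\varepsilon/8$. Thus $\tilde d=\eta f/(1-\varepsilon/8)$ is tree-like for $\ell$, and it is $\alpha$-smooth for
$$\alpha=\frac{(1+\eta)(1+\varepsilon/8)}{1-\varepsilon/8}\le1+\varepsilon.$$
Each query is on a disjoint union of induced subgraphs of $G$, with at most one added source. So it is undirected if $G$ is. ∎

## A Applications in the PRAM Model

We use two known algorithms. Each computes $(1+\eta)$-approximate single-source distances for nonnegative polynomially bounded integer lengths in $m(\log n/\eta)^{O(1)}$ work.

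- For directed graphs, the algorithm of [CFR20] has depth $n^{1/2+o(1)}\eta^{-O(1)}$ and succeeds with high probability.
- For undirected graphs, the algorithm of [RGHZL22] has depth $(\log n/\eta)^{O(1)}$ and is deterministic.

Isolated nodes can be ignored, so we assume $n=O(m)$.

### A.1 Directed Graphs

*Proof of Theorem 1.1.* View $G$ as directed and let $L$ be its largest length. Add an edge of length $nL+1$ from $s$ to every other node. Finite distances do not change, and the nodes that were unreachable are exactly those now at distance $nL+1$.

Next replace every length $\ell$ by $n\ell+1$. A simple path has fewer than $n$ edges. So shortest paths for the new lengths are shortest for the old ones, and the old distances are the new ones divided by $n$ and rounded down.

Compute the new distances $d$ by Lemma 3.1 and Theorem 1.4, with $\varepsilon=1$ and $t=O(\log n)$. Each $v\ne s$ then picks an edge $(u,v)$ whose new length is $d(v)-d(u)$. The new lengths are positive, so these edges form a shortest path tree. Discard the unreachable nodes.

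There are $(t+1)^2$ oracle calls with $\eta=1/(16t)$. Each is on a graph with $n+1$ nodes, $O(m)$ edges and polynomially bounded integer lengths, and we answer it with [CFR20]. By a union bound, all answers are correct with high probability. The remaining operations use $O(\log n)$-bit numbers and take near-linear work and polylogarithmic depth. ∎

### A.2 Undirected Graphs

*Proof of Theorem 1.2.* If $\varepsilon<1/n$, Dijkstra's algorithm already meets the bounds. Otherwise, restrict to the component of $s$ and contract a spanning forest of the zero-length edges, using standard deterministic parallel connectivity. Apply Theorem 1.5, answering its queries, which have polynomially bounded integer lengths, with [RGHZL22]. Give each original node the value $\tilde d$ of its contracted node, and set
$$\ell'(u,v)=\max\bigl(\ell(u,v),\,|\tilde d(u)-\tilde d(v)|\bigr).$$
Edges in other components keep their lengths.

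Smoothness gives $\ell\le\ell'\le(1+\varepsilon)\ell$, and $\tilde d$ is a potential for $\ell'$ by definition. For each contracted node other than the source, choose an edge witnessing tree-likeness. Along it, $\tilde d$ increases by exactly its $\ell'$-length. These edges and the contracted forest form a tree whose path from $s$ to $v$ has $\ell'$-length $\tilde d(v)$. No path is shorter, since $\tilde d$ is a potential with $\tilde d(s)=0$. ∎
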